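# Unique solutions of recursive equations with conjunction over Logic LTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the calculus CLL_R, a strongly guarded equation is known to have at most one consistent solution if its unknown stays outside all conjunctions. Uniqueness can fail otherwise. We give a necessary and sufficient condition for uniqueness that covers finite systems with unrestricted conjunction and nested recursion. For systems without parallel composition we classify all solutions. There are finitely many, each is equivalent to a finite-state process, and deciding uniqueness is coNEXPTIME-complete. With parallel composition the uniqueness problem is not arithmetical.

## 1. Known and new results

The calculus CLL_R of Zhang, Zhu and Zhang [1] combines process operators with conjunction, disjunction and recursion. Its refinement preorder ⊑ is the ready simulation of Lüttgen and Vogler [4]. We write ≃ for the associated equivalence.

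A *system* E is a finite set of equations X_i = t_i whose only free variables are the *unknowns* X_i. It is *strongly guarded* if every occurrence of an unknown in a right-hand side lies under a visible prefix. A *solution* is a tuple p of processes with p_i ≃ t_i[p] for all i. It is *consistent* if all its components are. Solutions are counted up to ≃.

### Previous results

The best results I know are these.

- A single strongly guarded equation X = t, with X outside the scope of every conjunction, has at most one consistent solution, namely ⟨X | X = t⟩ [1, Theorem 7.1]. Removing the restriction on conjunction was left open there.
- The same authors showed that it cannot simply be removed [2]. Let A = ⟨Y | Y = a.Y⟩ and B = ⟨Y | Y = b.Y⟩. Both solve X = (A ∧ a.X) ∨ (B ∧ b.X). They also proved that ⟨X | X = t⟩ is the greatest solution of any single strongly guarded equation.
- Van Glabbeek [5] proved, for guarded systems in the ready simulation format, that p ⊑ t[p] and t[q] ⊑ q imply p ⊑ q under *strong* ready simulation. The example above shows that this rule fails for the preorder of CLL_R.

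The hypothesis of [1] must be understood to hold after unfolding as well. In

t = ⟨Y | Y = (A ∧ Z) ∨ (B ∧ Z′), Z = a.X, Z′ = b.X⟩,

no conjunction literally contains X, yet t is equivalent to the counterexample above. Thus Lemma 5.2(5) and Theorem 7.1 of the arXiv version of [1] fail when read literally. Nothing we cite depends on them.

To state the right hypothesis, let Cl(E) be the least set containing the unknowns and closed under three *decomposition steps*:

- from X_i to t_i;
- from a recursion to its unfolding;
- from any other term to its immediate subterms.

### New results

The *tests* of E are its unknowns, together with the conjunctions containing an unknown that arise when E is executed symbolically. Section 4 gives the formal definition. A tuple p *passes* a test C if C[p] is consistent.

**Theorem A.** Let E be any strongly guarded system, and put g_i = ⟨X_i | E⟩.

1. Suppose p ⊑ t[p] and t[q] ⊑ q. Then p ⊑ q if and only if q passes every test that p passes.
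2. The tuple g is the greatest solution. A solution is equivalent to g if and only if it passes every test that g passes.
3. Every consistent solution is equivalent to g in each of these cases:
   - (i) no conjunction in Cl(E) contains an unknown;
   - (ii) every conjunction test passed by g is passed by some iterate t^k[⊥];
   - (iii) E has no parallel composition, and some consistent process lies below C[⊥] for every visible prefix a.C in Cl(E).

Case (i) is the theorem of [1], extended to systems. Cases (ii) and (iii) allow conjunctions of unknowns. For example, (iii) covers all parallel-free systems whose visible prefixes have the form a.(0 ∨ C).

The *uniqueness problem* asks whether a strongly guarded system has at most one consistent solution.

**Theorem B.** Let E be a strongly guarded system with N symbols and no parallel composition. Its solutions range over all CLL_R processes.

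1. The solutions are order-isomorphic to the admissible patterns of E, which are finite objects defined in Section 5. There are at most 2^(2^N) solutions. Each is equivalent to a tuple of finite-state processes, and a complete list is computable.
2. Some single equations over two actions have 2^(2^Ω(N)) consistent solutions.
3. The uniqueness problem for these systems is coNEXPTIME-complete. Hardness holds for single equations over two actions that have a consistent solution.

**Theorem C.** With parallel composition and eight actions, the uniqueness problem for single equations is both Σ¹₁-hard and Π¹₁-hard.

So no exact criterion for the full calculus can be effective.

The two-sided form of Theorem A(1) follows [5]. Lemma 3 is a variant of the witness method of Lüttgen and Vogler and the proof-tree method of [1]. We also use the standard ideas of simulation up to a preorder, Fischer–Ladner closure and the subset construction.

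## 2. The calculus

Terms, taken up to renaming of bound variables, are

t ::= 0 | ⊥ | α.t | t ∨ t | t □ t | t ∧ t | t ∥_A t | X | ⟨Y | D⟩.

Here α is a visible action a or τ. The specification D is a finite set of equations in which each occurrence of a variable bound by D lies under a prefix or a disjunction. The *unfolding* of ⟨Y | D⟩ is the right-hand side for Y, with each variable Z bound by D replaced by ⟨Z | D⟩. A *process* is a closed term. The symbol ⊙ ranges over □, ∧ and ∥_A.

The transitions of [1] are as follows.

- α.u has an α-transition to u.
- u ∨ v has τ-transitions to u and v.
- A recursion has the transitions of its unfolding.
- In u ⊙ v, either operand may take a τ-step in place. Visible steps require both operands to be *stable*, that is, without τ-steps. Then □ takes a step of one operand and discards the other, ∧ synchronises on every action, and ∥_A synchronises on A and interleaves other actions.

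Write I(u) for the set of labels enabled at u. The set F of *inconsistent* processes is the least set containing:

- **(F1)** ⊥; α.u if u ∈ F; u ∨ v if both operands are in F; u ⊙ v if either operand is in F; a recursion whose unfolding is in F.
- **(F2)** A stable u ∧ v with I(u) ≠ I(v).
- **(F3)** A conjunction for which, for some enabled α, all α-derivatives are in F.
- **(F4)** A conjunction or recursion all of whose stable τ-descendants are in F.

Let Con be the complement of F. A *state* is a stable consistent process. Let ⟦u⟧ be the set of states reachable from u by zero or more τ-steps. For a set of processes, ⟦·⟧ is the union. For a state s, let δ_a(s) be the union of ⟦u⟧ over its a-derivatives u.

A *ready simulation* is a relation on states such that related states s, s′ satisfy I(s) = I(s′), and each member of δ_a(s) is related to a member of δ_a(s′). For processes or sets of processes, u ⊑ v means that each member of ⟦u⟧ is related to a member of ⟦v⟧ by the largest ready simulation. By (K1) below, this agrees with [1].

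We use the following published facts.

- **(K1)** A process with a τ-step has no visible step. Every τ-derivative of an inconsistent process is inconsistent. A process u is consistent iff ⟦u⟧ ≠ ∅. A state has a consistent a-derivative for each enabled a. [1, Theorems 4.1 and 4.2, Lemma 4.2]
- **(K2)** If p ⊑ q then C[p] ⊑ C[q] for every context C. A recursion is equivalent to its unfolding, and τ.u ≃ u. [1, Corollary 6.1 and Lemma 4.1]
- **(K3)** Conjunction is a greatest lower bound and disjunction a least upper bound for ⊑. [3, Section 3.2]

In particular, anything above a consistent process is consistent.

**Lemma 1.** Let R be a relation on processes. Say that a state s′ *matches* a state s if I(s) = I(s′) and every consistent a-derivative of s is R-related to an a-derivative of s′. Suppose that whenever u R u′ and s₀ ∈ ⟦u⟧, there are states s, s′ with s₀ ⊑ s, s′ ⊑ u′ and s′ matching s. Then R is contained in ⊑.

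*Proof.* Relate states x, y if x ⊑ s and s′ ⊑ y for some matching pair s, s′. Then I(x) = I(y).

Let x′ ∈ δ_a(x). It lies below a member of ⟦u⟧ for some a-derivative u of s, and u R u′ for some a-derivative u′ of s′. The hypothesis gives a matching pair s₁, s₁′ with x′ ⊑ s₁ and s₁′ ⊑ u′ ⊑ δ_a(y). So x′ is related to a member of δ_a(y).

The relation is therefore a ready simulation. Hence s ⊑ s′ for all matching pairs, and the claim follows. ∎

## 3. Symbolic execution

In this section E is any system, with no guardedness assumption on its unknowns. A *context* is a term whose free variables are unknowns. A *head* is a context of the form

h ::= 0 | a.C | h ⊙ h.

The relation C ⇓ h ("h is a head of C") is generated by these rules:

- 0 ⇓ 0 and a.C ⇓ a.C.
- If C ⇓ h, then h is a head of τ.C, of C ∨ C′ and of C′ ∨ C.
- If C ⇓ h and C′ ⇓ k, then C ⊙ C′ ⇓ h ⊙ k.
- A recursion has every head of its unfolding.
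- X_i has every head of t_i.

For processes, ⇓ does not depend on E. The only head of a head is itself. The transition rules apply to an open head h without inspecting its unknowns. Thus h[p] is stable, I(h[p]) = I(h), and the a-derivatives of h[p] are the C[p] with C an a-derivative of h.

**Lemma 2.** Let u be a process.

(a) If u ⇓ h, there is a τ-path from u to a stable process, all of whose members have head h.

(b) If u is stable and u ⇓ h, then I(u) = I(h). For each a-derivative v′ of h there is an a-derivative v of u that has every head of v′.

(c) u ≃ {h : u ⇓ h}.

*Proof.* (a) Induct on u ⇓ h. For τ and ∨, prepend a step. For ⊙, run the two paths in succession. For a recursion, replace the first term of the path for its unfolding by the recursion itself.

(b) Use the same induction. The cases τ and ∨ cannot occur, and a recursion has the transitions of its unfolding. For ⊙, apply the induction hypothesis to the operands that move. An idle parallel operand has the corresponding operand of h as a head.

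(c) Induction on u ⇓ h, with (K2) and (K3), gives h ⊑ u.

Conversely, a state is 0, a visible prefix, a ⊙-combination of states, or a recursion whose unfolding is a state. This decomposition terminates: bound variables are guarded, so unfolding lowers the height of the part of the term outside all prefixes and disjunctions. Hence every state s has a head equivalent to s. Finally, induction on transitions shows that heads of a τ-derivative of u are heads of u. So each s ∈ ⟦u⟧ is equivalent to a head of u. ∎

For a set Ω of processes, define the *Ω-good* closed heads inductively:

- 0 is good, and a.u is good if u ∈ Ω.
- h □ k and h ∥_A k are good if h and k are.
- h ∧ k is good if h and k are good, I(h) = I(k), and h ∧ k has an a-derivative in Ω for every a ∈ I(h).

**Lemma 3.** (a) If every member of Ω has an Ω-good head, then every process with an Ω-good head is consistent.

(b) A closed head is consistent iff it is Con-good.

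*Proof.* (a) Let K be the set of processes with an Ω-good head, so Ω ⊆ K. We show that every instance of (F1)–(F4) with conclusion in K has an inconsistency premise in K. Then the complement of K is closed under the rules, so it contains F.

Let u ⇓ h with h good.

- For (F1), u is not ⊥. If u = a.v, then v ∈ Ω. Otherwise the last rule deriving u ⇓ h supplies the premise.
- (F2) cannot apply, by Lemma 2(b) for the two operands.
- For (F4), and for (F3) with α = τ, use Lemma 2(a).
- For (F3) with α visible, u is stable and h has an α-derivative in Ω. Lemma 2(b) gives an α-derivative of u in K.

(b) Consistent heads are Con-good, by induction using (F1)–(F3). By Lemma 2(c), every consistent process has a consistent head. So (a) applies to Con and gives the converse. ∎

For a tuple p of processes put

E(C; p) = {h[p] : C ⇓ h in E}.

Call p *lower* if p_i ⊑ E(X_i; p) for all i, and *upper* if E(X_i; p) ⊑ p_i for all i. Call p *founded* if it is both.

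If E is strongly guarded, a derivation of t_i ⇓ h never uses the rule for unknowns. Then E(X_i; p) is the set of heads of t_i[p]. By Lemma 2(c), lower then means p ⊑ t[p], upper means t[p] ⊑ p, and **the founded tuples are exactly the solutions**.

**Lemma 4.** Let H and H′ be systems with the same unknowns. Suppose H(X; p) ⊑ H′(X; p) for each unknown X whose two equations differ. Then H(C; p) ⊑ H′(C; p) for every context C.

*Proof.* We show by induction on C ⇓ h in H that, if h[p] is consistent, it lies below one member of H′(C; p). If C is an unknown whose equations differ, this is the hypothesis, since h[p] is a state. Otherwise the last rule is also a rule for H′, and the heads in its premises are consistent at p. Apply the induction hypothesis and (K2). ∎

For the system {X_i = p_i}, the set associated with C and p is just the set of heads of C[p]. Comparing this system with E gives

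**(1)** C[p] ⊑ E(C; p) if p is lower, and E(C; q) ⊑ C[q] if q is upper.

**Lemma 5 (comparison).** Let p be lower and q upper. Let 𝒞 be a set of contexts that contains all derivatives of heads of its members. Suppose that, for every head h of a member of 𝒞, consistency of h[p] implies consistency of h[q]. Then C[p] ⊑ C[q] for all C ∈ 𝒞.

*Proof.* Apply Lemma 1 to R = {(C[p], C[q]) : C ∈ 𝒞}. By (1), a member of ⟦C[p]⟧ lies below a state h[p] with C ⇓ h. Then h[q] is a state matching h[p], and h[q] ⊑ C[q] by (1). ∎

**Lemma 6.** Suppose every member of E(X_i; g) is a head of g_i, for all i. Then p ⊑ g for every lower tuple p.

*Proof.* The tuple g is upper by Lemma 2(c). By induction, C ⇓ h implies C[g] ⇓ h[g].

Let Ω = {C[g] : C[p] is consistent}. If h[p] is consistent, it is Con-good, so h[g] is Ω-good. By (1), every member of Ω therefore has an Ω-good head. Lemma 3(a) shows that h[g] is consistent whenever h[p] is. Apply Lemma 5 to the set of all contexts. ∎

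## 4. Proof of Theorem A

Let Reach(E) be the least set that contains the unknowns and is closed under the three decomposition steps, taking heads, and taking derivatives of heads. The **tests** of E are the unknowns and the conjunctions in Reach(E) that contain an unknown.

**Part 1.** Necessity follows from (K2). For sufficiency, let

Ω = Con ∪ {C[q] : C ∈ Reach(E) and C[p] is consistent}.

We claim that if C ∈ Reach(E) and C[p] ⇓ k with k consistent, then C[q] has an Ω-good head. Induct on the derivation of C[p] ⇓ k, noting that C[p] is consistent.

- If C is closed or a test, then C[q] is consistent. It has a Con-good head, which is Ω-good.
- If C = a.C′, then C′[p] is consistent. So C′[q] ∈ Ω, and C[q] is itself a good head.
- Otherwise C is a τ-prefix, a recursion, or a combination by ∨, □ or ∥_A. The premises of the last rule concern members of Reach(E) and consistent heads. Apply the induction hypothesis and then the same rule.

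By Lemmas 2(c) and 3(a), every member of Ω is consistent. Since Reach(E) contains the heads of its members, Lemma 5 applies to it and gives p ⊑ q.

**Part 2.** The unfolding of g_i is t_i[g]. So g is a solution and satisfies the hypothesis of Lemma 6. It is therefore the greatest solution. The second assertion follows from part 1.

**Part 3.** Let p be a consistent solution.

(ii) Monotonicity gives t^k[⊥] ⊑ p for all k. So p passes all conjunction tests passed by g. It passes the unknowns because it is consistent. Apply part 2.

(i) Let 𝒮 consist of the contexts built by □ and parallel composition from processes and members of Cl(E). Every conjunction in 𝒮 is closed, and 𝒮 is closed under decomposition. Induction on ⇓ shows that it is closed under taking heads. Induction on heads shows that it is closed under their derivatives. In both inductions the case of a conjunction involves only closed terms. Hence Reach(E) ⊆ 𝒮, and (ii) holds vacuously.

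(iii) Let 𝒞 consist of the conjunctions of one or more members of Cl(E). Their heads are built by □ and ∧ from 0 and prefixes in Cl(E). Every derivative of a head of this form is a conjunction of bodies of such prefixes. By (K2) and (K3), it is consistent under every substitution. By Lemma 3(b), consistency of these heads does not depend on the substitution. Lemma 5 now shows that all solutions are equivalent. ∎

## 5. All solutions of a parallel-free system

This section proves Theorem B(1) and the upper bound in B(3). Let E be as in Theorem B.

### 5.1 Flattening

A system is *flat* if each right-hand side is 0, ⊥, α.v, v ∨ w, v □ w or v ∧ w, where v and w are unknowns.

Let V consist of the unknowns of E and the other subterm occurrences in its right-hand sides. All occurrences of X_i are identified with X_i, so |V| ≤ N. Define a flat system G with unknowns V:

- An occurrence of a constant or operator gets that constant or operator, applied to its children.
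- An occurrence v of ⟨Y | D⟩, or of a variable Y bound by D, gets v = τ.w, where w is the right-hand side for Y in D.
- X_i gets X_i = τ.w, where w is the occurrence t_i.

Each v ∈ V denotes a context C_v of E. It is obtained by replacing the variables bound by enclosing specifications with their recursions, from the inside out. For a tuple p put p* = (C_v[p])_{v∈V}.

The head rules for v in G mirror those for C_v in E, so G(v; p*) = E(C_v; p). With (1), this gives

**(2)** p solves E iff p* is founded for G.

Not every founded tuple of G is equivalent to some p*, because G forgets that nested recursions have a fixed meaning. The next lemma controls this.

**Lemma 7.** Let H be a system whose unknowns include V, with the same equations as G on V except possibly at the X_i. Let r and p satisfy H(X_i; r) ≃ p_i for all i.

(a) If r is lower for H, then r_v ⊑ C_v[p] for all v ∈ V.

(b) If r agrees with p* on V, then H(v; r) ≃ r_v for all v ∈ V.

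*Proof.* Let G^p be G with the equations for the X_i replaced by X_i = p_i. Make the same replacement in H and apply Lemma 4 in both directions. This gives H(v; r) ≃ G^p(v; r) for v ∈ V.

The set G^p(v; p*) is exactly the set of heads of C_v[p], again because the rules mirror each other. So (a) follows from Lemma 6 for G^p, and (b) from Lemma 2(c). ∎

### 5.2 Patterns

Let H be any flat system, with unknowns U. A *pattern* is a family of nonempty subsets of U that is closed under nonempty subsets. For a tuple r put

r^S = ⋀_{v∈S} r_v and Γ(r) = {S ≠ ∅ : r^S is consistent}.

Record the derivatives of a head as sets of unknowns:

- D_a(a.v) = {{v}};
- D_a(0) = D_a(b.v) = ∅ for b ≠ a;
- D_a(h □ k) = D_a(h) ∪ D_a(k);
- D_a(h ∧ k) = {S ∪ T : S ∈ D_a(h), T ∈ D_a(k)}.

Up to ≃, the a-derivatives of h[r] are the r^T with T ∈ D_a(h).

For a pattern Γ, define *Γ-good* heads as before. The prefix a.v requires {v} ∈ Γ, and the derivative condition for h ∧ k becomes D_a(h ∧ k) ∩ Γ ≠ ∅. By induction, a good head h has D_a(h) ∩ Γ ≠ ∅ for all a ∈ I(h).

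By Lemma 3(b), h[r] is consistent iff h is Γ(r)-good. Lemma 5, applied to conjunctions of unknowns, and (K2) now give

**(3)** For founded r and r′: r ⊑ r′ iff Γ(r) ⊆ Γ(r′).

Extend ⇓ to nonempty sets by two rules. If v ⇓ h, then {v} ⇓ h. If S ⇓ h and T ⇓ k, then S ∪ T ⇓ h ∧ k; here S and T may overlap. Put

Φ(Γ) = {S : S has a Γ-good head}.

The operator Φ is monotone. Call Γ *supported* if Γ ⊆ Φ(Γ).

Let r be founded. By (1) and (K3),

**(4)** r^S ≃ {h[r] : S ⇓ h}, and hence Γ(r) = Φ(Γ(r)).

We also need a deletion property.

**(5)** Let ∅ ≠ S ⊆ T, and let h be a Γ-good head of T. Then S has a Γ-good head k with I(k) = I(h), such that every member of D_a(h) includes a member of D_a(k).

To prove (5), induct on T ⇓ h. The base case is trivial. Let T = T₁ ∪ T₂ and h = h₁ ∧ h₂. If S meets only one T_j, use the induction hypothesis for h_j. Otherwise conjoin the heads obtained for S ∩ T₁ and S ∩ T₂. The result is good because Γ is closed under nonempty subsets.

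In particular, Φ maps patterns to patterns.

### 5.3 Realising a supported pattern

Let Γ be supported. Introduce a variable Z_S for each S ∈ Γ. For a good head h, let ĥ be the □-combination of all a.Z_T with a ∈ I(h) and T ∈ D_a(h) ∩ Γ, in a fixed order. The empty combination is 0.

There are finitely many such terms. So

Z_S = ⋁ {ĥ : h is a Γ-good head of S}  (S ∈ Γ)

is a finite, strongly guarded, conjunction-free system Nf(Γ).

Put P_S = ⟨Z_S | Nf(Γ)⟩ for S ∈ Γ, and P_S = ⊥ otherwise. These processes are finite-state. Write ⟨h⟩ = ĥ[P] and π_v = P_{{v}}.

**Lemma 8.**

(a) For S ∈ Γ, the process P_S is consistent. Its heads are the ⟨h⟩ with h a good head of S. Each is a state, with I(⟨h⟩) = I(h).

(b) If ∅ ≠ S ⊆ T, then P_T ⊑ P_S. Hence P_T ⊑ π^T.

(c) The tuple π is lower for H.

(d) If Γ = Γ(r) with r founded, then P_S ≃ r^S for all S.

(e) Suppose Γ = Φ(Γ), and S ∪ T ∈ Γ whenever P_S ∧ P_T is consistent. Then π is founded and Γ(π) = Γ.

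*Proof.* (a) The heads can be read off from Nf(Γ). Apply Lemma 3(a) to {P_S : S ∈ Γ}.

(b) Apply Lemma 1 to the pairs (P_T, P_S) with S ⊆ T ∈ Γ. With h and k as in (5), ⟨k⟩ matches ⟨h⟩.

(c) By (a) and (b), Γ ⊆ Γ(π). So h[π] is a state for every Γ-good h. Comparing derivatives using (b) gives ⟨h⟩ ⊑ h[π]. If {v} ⇓ h, then h is a conjunction of heads of v, so h[π] ⊑ H(v; π). Hence π_v ⊑ H(v; π).

(d) For good h, the processes h[r] and ĥ[r^T/Z_T] are states with the same enabled actions and, up to ≃, the same consistent derivatives. They are therefore equivalent. By (4), (r^S)_{S∈Γ} is a consistent solution of Nf(Γ). Apply Theorem A(3)(i). For S ∉ Γ both sides are inconsistent.

(e) Consider a consistent head ⟨h⟩ ∧ ⟨k⟩ of P_S ∧ P_T. Then I(h) = I(k), and each enabled action has a consistent derivative P_{S′} ∧ P_{T′}. For every such derivative, S′ ∪ T′ ∈ Γ by hypothesis.

So h ∧ k is a good head of S ∪ T. Moreover ⟨h ∧ k⟩ matches ⟨h⟩ ∧ ⟨k⟩ for the relation {(P_S ∧ P_T, P_{S∪T})}. Lemma 1 and (b) give P_S ∧ P_T ≃ P_{S∪T}. Thus π^S ≃ P_S and Γ(π) = Γ.

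Now suppose v ⇓ h and h[π] is consistent. Then h is Γ-good, so {v} ∈ Φ(Γ) = Γ. Comparing derivatives gives h[π] ≃ ⟨h⟩ ⊑ π_v. So π is upper, and it is lower by (c). ∎

### 5.4 Admissible patterns

The equation Γ = Φ(Γ) is not enough to obtain a solution. The pattern might declare a conjunction inconsistent although the processes it builds have a common refinement. It might also give a nested recursion too small a value. One further condition excludes both defects.

Let G³ consist of three disjoint copies of G, with unknowns v⁰, v¹, v², except that the equation for X_i⁰ is X_i⁰ = τ.X_i¹. For a set K of its unknowns, put K_j = {v : v^j ∈ K}.

For a pattern Γ of G, let Δ(Γ) be the largest supported pattern of G³ all of whose members K satisfy

K₁, K₂ ∈ Γ ∪ {∅}.

It exists because a union of such patterns is again one.

**Definition.** A pattern Γ of G is *admissible* if Γ = Φ(Γ) and K₀ ∪ K₁ ∪ K₂ ∈ Γ for every K ∈ Δ(Γ).

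**Proposition 9.** The map p ↦ Γ(p*) is an order isomorphism from the solutions of E onto the admissible patterns ordered by inclusion. Its inverse sends Γ to (π_{X_i})_i.

*Proof.* By (2), (3) and (K2), the map preserves and reflects order.

*Every solution gives an admissible pattern.* Let r = p* and Γ = Γ(r). By (4), Γ = Φ(Γ). Apply Section 5.3 to the pattern Δ(Γ) of G³, and call the resulting processes Q_K and κ_v.

For j = 1, 2, the copy of Γ in copy j is supported. So the members of Δ(Γ) lying within copy j are exactly the copies of members of Γ. Their equations form a renamed copy of Nf(Γ). Theorem A(3)(i) and Lemma 8(d) give κ_{v^j} ≃ r_v.

It follows that G³(X_i⁰; κ) ≃ G(X_i; r) ≃ p_i. The tuple κ is lower by Lemma 8(c). So Lemma 7(a), applied to copy 0, gives κ_{v⁰} ⊑ r_v. For K ∈ Δ(Γ) we obtain

Q_K ⊑ κ^K ⊑ r^{K₀∪K₁∪K₂}.

Since Q_K is consistent, K₀ ∪ K₁ ∪ K₂ ∈ Γ.

*Every admissible pattern gives a solution.* Let Γ be admissible. Let Θ consist of the sets S¹ and S² for S ∈ Γ, and the sets S¹ ∪ T² for which P_S ∧ P_T is consistent. By Lemma 8(b), Θ is a pattern of G³.

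The pattern Θ is supported. For S¹ and S², copy a Γ-good head of S. For S¹ ∪ T², take a consistent head ⟨h⟩ ∧ ⟨k⟩ of P_S ∧ P_T. By Lemma 3(b), h¹ ∧ k² is Θ-good.

Hence Θ ⊆ Δ(Γ), and admissibility gives the hypothesis of Lemma 8(e). So π is founded for G and Γ(π) = Γ.

Put p_i = π_{X_i}. Lemma 7(a), with H = G, gives π ⊑ p*. For the converse, consider two tuples for G³:

r = (p*, π, π) and r′ = (π, π, π).

The first is founded by Lemma 7(b). The second is founded because erasing superscripts maps the heads of v^j onto the heads of v in G.

By (4), Γ(r) is supported, and its members satisfy K₁, K₂ ∈ Γ ∪ {∅}. Thus

Γ(r) ⊆ Δ(Γ) ⊆ Γ(r′),

where the second inclusion is admissibility. By (3), r ⊑ r′, so p* ⊑ π. Therefore p* ≃ π. By (2), p is a solution, and its pattern is Γ. ∎

### 5.5 The algorithm

**Lemma 10.** For a flat system with n unknowns and a pattern Γ, the pattern Φ(Γ) is computable in time 2^O(n²).

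*Proof.* A *move* of a good head h is a map m on I(h) with m(a) ∈ D_a(h) ∩ Γ. Every good head has a move. Let h and k be good.

- The moves of h □ k are obtained from a move m of h and a move m′ of k by choosing m(a) or m′(a) for each a in the union of their domains.
- The head h ∧ k is good iff h and k have moves with the same domain whose pointwise union takes values in Γ. These unions are then exactly its moves. This uses closure of Γ under nonempty subsets.

Consider the pairs (v, m) and (S, m) in which m is a move of a good head of v or S. By the two observations, these pairs are generated by rules that mirror those for ⇓ and mention only moves. At most n actions occur, so there are 2^O(n²) possible pairs. Compute them by saturation. ∎

The same saturation, recording I(h) and all the sets D_a(h) ∩ Γ instead of moves, computes Nf(Γ), although more slowly.

To compute Δ(Γ), start with all nonempty K satisfying K₁, K₂ ∈ Γ ∪ {∅}, and iterate Δ ↦ Δ ∩ Φ(Δ). This takes at most 2^(3N) rounds. So admissibility is decidable in time 2^O(N²).

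There are at most 2^(2^N) patterns, so Proposition 9 proves Theorem B(1). To certify non-uniqueness, guess two distinct admissible patterns that contain every {X_i}. This puts the uniqueness problem in coNEXPTIME.

## 6. Lower bounds without parallel composition

We use two actions a₀, a₁ and write words over them as bit strings. Put Σ = {0,1}.

### 6.1 Languages as processes

Let Λ ⊆ Σ^ω be topologically closed and have finitely many left quotients. For each nonempty quotient M take the equation

Y_M = ⋁ {a_b.Y_{b⁻¹M} : b⁻¹M ≠ ∅}.

Let [Λ] be the process defined by Y_Λ, and put [∅] = ⊥. By Lemma 3(a), [Λ] is consistent if Λ ≠ ∅.

Call u *linear* if every state reachable from ⟦u⟧ by δ-steps enables exactly one action. Let tr(u) be the set of labels of infinite δ-paths from ⟦u⟧. Then [Λ] is linear, and tr([Λ]) = Λ because Λ is closed. Moreover,

u ⊑ [Λ] iff u is linear and tr(u) ⊆ Λ.

The forward direction follows by matching paths. For the converse, apply Lemma 1, relating each linear u with tr(u) ⊆ M to the process defined by Y_M. A state in ⟦u⟧ enabling a_b has an infinite path, so b⁻¹M ≠ ∅, and the disjunct for b matches it.

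It follows, using (K3) and unfolding, that

**(6)** [Λ] ⊑ [Λ′] iff Λ ⊆ Λ′;  [Λ] ∧ [Λ′] ≃ [Λ ∩ Λ′];  a₀.[Λ] ∨ a₁.[Λ′] ≃ [0Λ ∪ 1Λ′].

Put ⊤ = [Σ^ω] and B_{j,b} = [Σ^(j−1) b Σ^ω]. The latter has size O(j). Let Per_L = {w^ω : w ∈ Σ^L}.

**Proof of Theorem B(2).** Consider the following equation, of size O(L):

X = a₀.(X ∧ B_{L,0}) ∨ a₁.(X ∧ B_{L,1}).

The shift permutes Per_L. The predecessor of a word under this permutation is obtained by prepending its L-th letter. By (6), [Λ] is therefore a solution for every union Λ of shift orbits in Per_L, and distinct unions give inequivalent solutions. There are at least 2^L/L orbits, hence at least 2^(2^L/L) − 1 consistent solutions. ∎

### 6.2 Two gadgets

Put

ok(u) = (a₀.u □ a₀.⊤) ∨ (a₁.u □ a₁.⊤).

If u is inconsistent, so is ok(u). If u is consistent, then ⊤ ⊑ ok(u).

For a string Q of m quantifiers and a map f from Σ^m to contexts, define Q[f] as follows. The empty string gives the value of f, and

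- (∀Q)[f] = a₀.Q[f(0,·)] □ a₁.Q[f(1,·)];
- (∃Q)[f] = a₀.Q[f(0,·)] ∨ a₁.Q[f(1,·)].

Suppose m ≥ 1 and f depends on only d arguments. Then each level of this definition contains at most 2^d distinct terms. We name the terms above the last level by variables of a recursive specification. This gives an equivalent, strongly guarded context whose size is polynomial in m, 2^d and the sizes of the values of f. We always use this representation.

For a nonempty finite family of maps f with process values,

**(7)** ⋀_f Q[f] is consistent iff Q₁z₁ … Q_m z_m (⋀_f f(z) is consistent).

Indeed, by Lemmas 2(c) and 3(b), ⋀_f (a₀.u_f □ a₁.v_f) is consistent iff both ⋀u_f and ⋀v_f are. With ∨ in place of □, it is consistent iff at least one of them is, since all conjuncts must choose the same action. Induction on m proves (7).

### 6.3 Hardness

A dependency quantified Boolean formula has the form

∀x₁ … x_n ∃y₁(J₁) … y_k(J_k) ψ.

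It is true if there are functions s_i(x), each depending only on the x_j with j ∈ J_i, such that ψ(x, s(x)) holds for all x. Deciding truth is NEXPTIME-complete, also when ψ is in conjunctive normal form [6, 7].

Pad the formula so that k = 2^e, and let bin(i) be an e-bit code for i. Let x^(i) be x with the coordinates outside J_i set to zero. Put L = e + n + 1 and

code(i, x, b) = bin(i) x^(i) b ∈ Σ^L.

For any process p, let

W(p) = {w ∈ Σ^L : p ∧ [wΣ^ω] is consistent}.

Call y *allowed at x* if code(i, x, y_i) ∈ W(p) for every i.

Let 𝓕 be the following family of maps with arguments (x, y, z) ∈ Σ^(n+k+e):

- the constant map with value X;
- for each i ≤ k and j ≤ L, the map whose value is B_{j,b} if z = bin(i), where b is the j-th bit of code(i, x, y_i), and is ⊤ otherwise.

Each map depends on at most e + 1 arguments. At z = bin(i) and X = p, the conjunction of their values is consistent iff code(i, x, y_i) ∈ W(p).

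For a clause c of ψ, obtain 𝓕_c from 𝓕 by adding one map for each literal of c. Its value is ⊥ if the literal is true and ⊤ otherwise. Define

Tot = ⋀_{f∈𝓕} (∀^n ∃^k ∀^e)[f],

Bad = ⋁_c ⋀_{f∈𝓕_c} (∃^n ∃^k ∀^e)[f].

By (7):

- Tot[p] is consistent iff every x has an allowed y;
- Bad[p] is consistent iff some x has an allowed y with ψ(x, y) false.

The language Per_L is an intersection of L closed languages, each saying that all positions in one residue class modulo L carry the same bit. Each has O(L) quotients. By (6), we can therefore construct a process R ≃ [Per_L] of size O(L²).

Consider the equation

**(8)** X = R ∧ ok(Tot) ∧ (∃^L[X] ∨ ok(Bad)),

where X in ∃^L[X] denotes the constant map. It is strongly guarded, parallel-free and computable in polynomial time. By (6),

**(9)** R ∧ ∃^L[p] ≃ p whenever p ≃ [Λ] with Λ ⊆ Per_L.

Since W(R) = Σ^L, the process Tot[R] is consistent. With (9), this shows that R is always a consistent solution of (8).

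*Suppose the formula is true,* with witnesses s_i. Let W be the set of all words code(i, x, s_i(x)), and let p = [{w^ω : w ∈ W}]. Then W(p) = W, and the only allowed vector at x is s(x). So Tot[p] is consistent and Bad[p] is not. By (9), p is a consistent solution of (8). It is not equivalent to R, because W ≠ Σ^L.

*Suppose the formula is false,* and let p be any consistent solution. Then Tot[p] is consistent. For each i and each value of x^(i), choose a bit s_i(x) with code(i, x, s_i(x)) ∈ W(p). These functions have the required dependencies, so ψ(x, s(x)) fails for some x. Hence Bad[p] is consistent. Both ok-terms in (8) now lie above ⊤, and so p ≃ R.

Thus (8) has a unique consistent solution iff the formula is false. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

We first show that consistency of processes is Σ¹₁-hard.

It is Σ¹₁-hard to decide whether a nondeterministic two-counter machine, started with zero counters, has a run that visits its initial location ℓ₀ infinitely often [8]. Present the machine as a finite graph with edges labelled inc_j, dec_j or zero_j, for j = 1, 2. Add two actions, tick and hit, and let Act be these eight actions.

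Write K_x = ⟨Y | Y = x.Y⟩. Define processes by the recursive specifications

- Count_j = zero_j.Count_j □ inc_j.(dec_j.K_{zero_j} ∥_{zero_j} Count_j);
- Timer = hit.Timer ∨ (tick.K_hit ∥_hit Timer);
- M_ℓ = c_ℓ.⋁ {x.M_ℓ′ : there is an x-edge from ℓ to ℓ′}.

A single action as a subscript of ∥ denotes a singleton set. The action c_ℓ is hit if ℓ = ℓ₀ and tick otherwise. An empty disjunction here means 0.

The process Count_j implements a counter whose value is the number of pending dec_j prefixes. The action zero_j is enabled exactly when there are none.

Each head of Timer chooses a finite number of ticks, and every number can be chosen. It performs these ticks, then hit, and then chooses again. Its infinite traces are therefore exactly the sequences of ticks and hits with infinitely many hits.

Put

u₀ = M_{ℓ₀} ∥_Act (Count₁ ∥_∅ Count₂ ∥_∅ Timer).

The machine has a recurrent run iff there is an infinite sequence

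**(10)** u₀ ⇓ h₀ –x₀→ u₁ ⇓ h₁ –x₁→ ⋯.

In such a sequence I(h_n) = {x_n}, because each head of the control component enables at most one action.

Let U = ⟨Y | Y = ⋁_{x∈Act} x.Y⟩ and u = u₀ ∧ U. We claim that u is consistent iff a sequence (10) exists.

If u is consistent, it has a consistent head h₀ ∧ x₀.U, and this head has a consistent derivative u₁ ∧ U. Repeating the argument gives (10).

Conversely, given (10), let Ω₀ be the closure of {u₀, U} under decomposition. By inspection, every member of Ω₀ has a head. These heads, and all the h_n, are conjunction-free and have their prefix bodies in Ω₀. Put

Ω = Ω₀ ∪ {u_n ∧ U : n ≥ 0}.

Then h_n ∧ x_n.U is an Ω-good head of u_n ∧ U. So every member of Ω has an Ω-good head, and u is consistent by Lemma 3(a). This proves the claim.

Finally, take a₀, a₁ from Act and put R = [Per₁]. Consider the two equations

X = R ∧ (∃[X] ∨ ok(u)) and X = R ∧ ∃[X] ∧ ok(u).

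If u is consistent, the first has only the solution R, while by (9) the second has both [{0^ω}] and [{1^ω}] as solutions. If u is inconsistent, the first has both of these solutions, while the second has no consistent solution.

So both consistency and inconsistency reduce to the uniqueness problem. ∎
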